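\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem 5.1}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\title{Pairs of elliptic scrolls and non-normal\\ Calabi-Yau threefolds of degree 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
1. Introduction.\\
2. Elliptic scrolls in $\PP^5$.\\
3. The degenerate Calabi-Yau $3$-fold and its syzygies.\\
4. Deformations of the presentation matrix.\\
5. Conclusion.

\section{Introduction}

When an abelian surface is fibred in plane cubic curves, the planes of the cubics sweep out an elliptic scroll. Two such fibrations give two scrolls, whose union looks like a degenerate Calabi-Yau $3$-fold. Hulek and Ranestad [HR, Theorem 8.3] proved that for surfaces of degree $12$ in $\PP^5$ this union is indeed a limit of irreducible, non-normal Calabi-Yau $3$-folds. They bilink it to a projected Del Pezzo $3$-fold of degree $7$ and then bilink back. This requires a study and a characterization of such Del Pezzo $3$-folds, an analysis of the Heisenberg symmetry of the scrolls, and several computations in Macaulay.

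We give a direct proof which uses none of these. The union is presented by a $4\times 8$ matrix with one row of cubic forms and three rows of linear forms, and we move the row of cubics. The linear rows account for the non-normal locus, which therefore stays in place. Bertini's theorem removes all other singularities.

Section 2 describes a single scroll. In section 3 we glue the two scrolls and obtain the matrix, and in section 4 we show that moving its first row gives a flat family. The theorem is deduced in section 5.

The setting is that of [HR, section 3], except that the elliptic curves need not be general. Let $A\subset\PP^5$ be an abelian surface embedded by a complete linear system $|H|$ with $H^2=12$. Suppose that $A$ has two different fibrations
$$p:A\to E\quad\text{and}\quad q:A\to F$$
in plane cubic curves, and let $X_E$ and $X_F$ be the scrolls swept out by the planes of their fibres. A \emph{non-normal Calabi-Yau $3$-fold} is a non-normal projective $3$-fold whose normalization is smooth, with trivial canonical bundle and $h^1(\OO)=h^2(\OO)=0$.

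\begin{main}
The reduced union $Y=X_E\cup X_F$ is a fibre of a flat family of subschemes of $\PP^5$, over an open subset of an affine space, whose general member is an irreducible non-normal Calabi-Yau $3$-fold of degree $12$, singular precisely along $6$ disjoint lines.
\end{main}

The geometry of the scrolls and of their union is due to Hulek and Ranestad [HR, Propositions 3.1 and 3.5]. We prove again what we need of it, borrowing their curve $\Gamma$ and their use of Riemann-Roch on pairs of planes. A similar gluing appears in [Za].

The algebra comes from the theory of canonical surfaces in $\PP^4$, such as the hyperplane sections of our $3$-folds. The shape of the resolution in Proposition 3.3 is known for these surfaces from Ciliberto [Ci] and Catanese [Ca], see [B1, Theorem 1.5]. Ro\ss berg constructed examples with $K^2=11,12$ from reflexive sheaves (see the introduction of [B1]). For $K^2=11$, B\"ohning [B1, B3] normalizes the linear rows of the matrix and leaves the cubic row to vary. The extension of a ring structure across codimension $2$, used in Proposition 4.2, is also his argument [B2, Theorem 1.1]. Our contribution is to apply this method to the reducible $3$-fold $Y$, and to observe that Cramer's rule supplies enough cubic rows to smooth it along $A$. Smoothing theorems for normal crossing varieties, such as [FFR], offer another approach by way of logarithmic Hodge theory. We do not use them.

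Our construction depends on the codimension being $2$, which suggests the following question (cf.\ [HR, Problem 1.3]).

\begin{problem}
Find equally explicit deformations of the union of the two scrolls for abelian surfaces of degree $14$ and $16$.
\end{problem}

The ground field is $\mathbf C$, and $\OO$ stands for $\OO_{\PP^5}$.

\section{Elliptic scrolls in $\PP^5$}

Let $e$ be a fibre of $q$ and $f$ a fibre of $p$, so that $e^2=f^2=0$ and $H\cdot e=H\cdot f=3$. By symmetry, everything proved here for $q$ also holds for $p$.

\begin{lemma}
We have $e\cdot f=1$ and $A=E\times F$. The bundle $\cE=q_*\OO_A(H)$ is a direct sum $\cL_0\oplus\cL_1\oplus\cL_2$ of pairwise non-isomorphic line bundles of degree $2$.
\end{lemma}

\begin{proof}
The fibrations are different, so $e\cdot f\ge1$. The Hodge index theorem gives
$$24\,e\cdot f=H^2\,(e+f)^2\le (H\cdot(e+f))^2=36 .$$
Hence $e\cdot f=1$, and $(p,q):A\to E\times F$ is an isomorphism.

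The divisor $H-2e$ has degree $1$ on the fibres of $p$. It becomes effective after adding enough fibres, so it is numerically equivalent to $\Gamma+kf$ for some section $\Gamma$ of $p$ and some integer $k$. As $\Gamma$ is an elliptic curve, $\Gamma^2=0$, and so $2k=(H-2e)^2=0$. Numerically equivalent ample line bundles on $A$ are translates of one another. We may therefore assume that $H$ is linearly equivalent to $\Gamma+2e$.

Now $\Gamma\cdot e=3$, so $\Gamma\to F$ is an \'etale cyclic triple cover. Thus $q_*\OO_\Gamma=\OO_F\oplus\eta\oplus\eta^2$ for a line bundle $\eta$ of order $3$. Pushing forward $0\to\OO_A\to\OO_A(\Gamma)\to\OO_\Gamma\to0$, we get the exact sequence
$$0\to\OO_F\to q_*\OO_A(\Gamma)\to\OO_F\oplus\eta\oplus\eta^2\to R^1q_*\OO_A=\OO_F\to0 .$$
The surjection on the right has kernel $\eta\oplus\eta^2$, and $\mathrm{Ext}^1(\eta\oplus\eta^2,\OO_F)=0$. Hence $q_*\OO_A(\Gamma)=\OO_F\oplus\eta\oplus\eta^2$, and $\cE$ is its twist by a line bundle of degree $2$.
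\end{proof}

Thus $\PP^5$ is the projective space of $W_0\oplus W_1\oplus W_2$, where $W_i=H^0(\cL_i)^*$. Let $\ell_i\subset\PP^5$ be the line given by $W_i$, and let $g_i:F\to\ell_i$ be the double cover defined by $\cL_i$. The plane of the cubic $q^{-1}(y)$ is spanned by $g_0(y),g_1(y),g_2(y)$. These planes form the $\PP^2$-bundle
$$\pi:V_F=\PP(\cE)\to F,\qquad A\subset V_F\subset F\times\PP^5,$$
and the projection $\varphi:V_F\to\PP^5$ has image $X_F$. On $V_F$ we have
\begin{equation}\label{can}
H^3=\deg\cE=6,\qquad \omega_{V_F}=\OO_{V_F}(-3)\otimes\pi^*\det\cE .
\end{equation}

\begin{proposition}
{\rm(i)} The map $\varphi$ is a closed embedding over the complement of the three lines $\ell_i$, and $\varphi^{-1}(\ell_i)$ is a double cover of $\ell_i$.

{\rm(ii)} The surface $A$ is an anticanonical divisor on $V_F$, and it does not meet the lines $\ell_i$.

{\rm(iii)} No quadric contains $X_F$.
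\end{proposition}

\begin{proof}
The map $g_i$ contracts a subscheme of length $2$ only if it is a member of $|\cL_i|$. Hence $(g_i,g_j):F\to\ell_i\times\ell_j$ is a closed embedding for $i\ne j$.

(i) A point $(w_0:w_1:w_2)$ outside the lines has two nonzero components, say $w_i$ and $w_j$. Over the open set where these are nonzero, the equation
$$(g_i(y),g_j(y))=([w_i],[w_j])$$
holds on $V_F$. It expresses $y\in F$ as a regular function of the image point, so $\varphi$ is a closed embedding there. The preimage of $\ell_i$ is the section $C_i=\{(y,g_i(y))\}$ of $\pi$, which $\varphi$ maps $2:1$ onto $\ell_i$.

(ii) Since $A$ is a cubic in every plane, $K_{V_F}+A$ is a pullback from $F$. By adjunction it is trivial on $A$, in particular on the section $f$. So it is trivial. By (\ref{can}) we now have $A\cdot C_i=3\cdot2-6=0$. The curve $C_i$ does not lie on $A$, because $\varphi$ is injective on $A$. Therefore $A\cap C_i=\emptyset$.

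(iii) A quadratic form vanishing on $X_F$ vanishes on each $W_i$. Its polar form on $W_i\times W_j$ is then a form of bidegree $(1,1)$ on $\ell_i\times\ell_j$ which vanishes on the elliptic curve $(g_i,g_j)(F)$. Such a form is zero.
\end{proof}

\section{The degenerate Calabi-Yau $3$-fold and its syzygies}

\begin{lemma}
The scheme-theoretic intersection of $X_E$ and $X_F$ is $A$.
\end{lemma}

\begin{proof}
For any two fibres $e$ and $f$ we have $(H-e-f)^2=2$ and $H\cdot(H-e-f)=6$. So $H-e-f$ is ample, and it has exactly one section by Riemann-Roch. The planes of $e$ and $f$ therefore span a hyperplane, and they meet only in the point $e\cap f$. This proves that $X_E\cap X_F=A$ as sets.

At a point of $A$ both scrolls are smooth by Proposition 2.2. Their tangent spaces are different, since together they contain two planes spanning a hyperplane. So they intersect in the tangent plane of $A$, and the lemma follows.
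\end{proof}

In particular the three singular lines of one scroll do not meet the other scroll. Let $\Sigma$ be the union of the resulting $6$ disjoint lines, and put $U=\PP^5\setminus\Sigma$. Normalizing $Y$ along $\Sigma$ only, we obtain a finite morphism
$$\nu:Y'=V_E\cup_A V_F\to\PP^5 .$$
The $3$-fold $Y'$ has normal crossings along $A$ and is smooth elsewhere, in particular over $\Sigma$. By Proposition 2.2(i), $Y$ has degree $12$ and the sheaf
$$\cC=\nu_*\OO_{Y'}/\OO_Y$$
has support exactly $\Sigma$.

\begin{lemma}
The dualizing sheaf of $Y'$ is trivial, and $H^1(\OO_{Y'}(n))=H^2(\OO_{Y'}(n))=0$ for all $n$. For $n=0,1,2$ we have $h^0(\OO_{Y'}(n))=1,6,24$ respectively.
\end{lemma}

\begin{proof}
The line bundle $\omega_{Y'}$ restricts on each component $V$ to $\omega_V(A)=\OO_V$. Two trivializations differ on $A$ by a constant, so $\omega_{Y'}$ is trivial.

For $n=0$ we use the sequence
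$$0\to\OO_{Y'}\to\OO_{V_E}\oplus\OO_{V_F}\to\OO_A\to0 .$$
The last map is surjective on $H^0$, and it is bijective on $H^1$ because $A=E\times F$. As $H^2(\OO_{V_E})=H^2(\OO_{V_F})=0$, this case follows.

For $n>0$ we use the sequence
$$0\to\omega_{V_E}(n)\to\OO_{Y'}(n)\to\OO_{V_F}(n)\to0 .$$
By (\ref{can}) and Lemma 2.1, the outer terms have no higher direct images on $E$ and $F$, and their direct images are sums of line bundles of positive degree. So there is no higher cohomology. For $n=1,2$ the first direct image is zero, and $h^0(\OO_{Y'}(n))=h^0(\mathrm{Sym}^n\cE)=6,24$.

The case $n<0$ follows by Serre duality.
\end{proof}

\begin{proposition}
There is an exact sequence
$$0\to\OO(-6)\oplus\OO(-4)^3\xrightarrow{(b\ \ N)}\OO(-3)^8\xrightarrow{\binom{c}{M}}\OO\oplus\OO(-2)^3\to\nu_*\OO_{Y'}\to0$$
in which the summand $\OO$ maps onto $\OO_Y$. Here $c$ is a row and $b$ a column of $8$ cubic forms, while $M$ and $N$ are $3\times8$ and $8\times3$ matrices of linear forms. The cokernel of $M$ is $\cC$, and both $M$ and $N$ have rank $3$ at every point of $U$.
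\end{proposition}

\begin{proof}
Let $S$ be the homogeneous coordinate ring of $\PP^5$, and put $R=\bigoplus_nH^0(\OO_{Y'}(n))$. By Lemma 3.2, $R$ is a Cohen-Macaulay $S$-module of codimension $2$, and duality gives
$$\mathrm{Ext}^2_S(R,S(-6))\cong\bigoplus_nH^0(\omega_{Y'}(n))\cong R .$$
So the minimal free resolution of $R$ has the form $0\to G_2\to G_1\to G_0$, and it is isomorphic to its dual under $\mathrm{Hom}_S(-,S(-6))$.

Since $Y$ lies on no quadric, $S\to R$ is injective in degrees $\le2$. It is bijective in degrees $\le 1$, and in degree $2$ its cokernel has dimension $24-21=3$. Hence $G_0=S\oplus S(-2)^3\oplus G'$ with $G'$ generated in degrees $\ge3$, and all generators of $G_1$ have degree $\ge3$. By self-duality they also have degree $\le3$. Minimality now forces the component $G_1\to G'$ to vanish. Then $G'$ is a direct summand of the torsion module $R$, so $G'=0$. Self-duality gives $G_2=S(-6)\oplus S(-4)^3$, and counting ranks gives $G_1=S(-3)^8$.

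The matrix $M$ presents $R/(S\cdot1)$, whose sheaf is $\cC$. The dual resolution shows that the transpose of $N$ presents the same module. As $\cC$ vanishes on $U$, both matrices have rank $3$ there.
\end{proof}

\section{Deformations of the presentation matrix}

We keep $M$ and $N$ fixed and vary $c$. On $U$ the sheaf
$$\cF=\ker M/\operatorname{im}N$$
is a vector bundle of rank $2$, with $\det\cF=\OO_U(-24+6+12)=\OO_U(-6)$. Let $B$ be the vector space of all rows $d$ of $8$ cubic forms such that $dN=0$. It contains $c$. Each $d\in B$ induces a map $s_d:\cF\to\OO_U$, that is, a section of $\cF^\vee$. Let $Z_d\subset U$ be its zero scheme.

\begin{lemma}
The sections $s_d$ generate $\cF^\vee$. For general $d\in B$ the scheme $Z_d$ is smooth of codimension $2$ or empty, and its canonical bundle is trivial.
\end{lemma}

\begin{proof}
Given $x\in U$, choose three rows of $N$ which are independent at $x$. By Cramer's rule, each of the other five rows satisfies a relation with these three whose coefficients are $3\times3$ minors of $N$. The minors are cubic forms, so the five relations belong to $B$. They are independent at $x$, hence they span the annihilator of $\operatorname{im}N(x)$. This annihilator surjects onto the fibre of $\cF^\vee$ at $x$.

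Bertini's theorem for globally generated bundles now gives the smoothness. By adjunction, $\omega_{Z_d}=\OO(-6)\otimes\det\cF^\vee|_{Z_d}$ is trivial.
\end{proof}

Next we complete $d$ to a complex. Consider the Koszul complex of $s_d$,
\begin{equation}\label{kos}
\OO_U(-6)=\textstyle\bigwedge^2\cF\to\cF\to\OO_U .
\end{equation}
The obstruction to lifting its first map to $\ker M$ lies in $H^1(U,\OO(2))^3$. Since $\Sigma$ has codimension $4$, this group equals $H^1(\PP^5,\OO(2))^3=0$. By Hartogs' theorem a lift is given by a column $b_d$ of cubic forms. Choosing lifts on a basis of $B$, we may take $b_d$ linear in $d$. Then $Mb_d=0$ and $d\,b_d=0$, so we have a family of complexes on $\PP^5$,
$$K_d:\qquad\OO(-6)\oplus\OO(-4)^3\xrightarrow{(b_d\ \ N)}\OO(-3)^8\xrightarrow{\binom{d}{M}}\OO\oplus\OO(-2)^3 .$$
Let $\cR_d$ be the cokernel of the last map. Thus $\cR_c=\nu_*\OO_{Y'}$.

On $U$ the map $M$ is surjective and $N$ is the inclusion of a subbundle. Cancelling them, we see that $K_d|_U$ has the same homology as (\ref{kos}). So $\cR_d|_U=\OO_{Z_d}$, and $K_d$ is exact outside $Z_d\cup\Sigma$. The latter set is the support of $\cR_d$, because $\cR_d$ surjects onto $\cC$. By semicontinuity of the dimension of this support,
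$$T=\{d\in B\mid\dim Z_d\le3\}$$
is an open neighbourhood of $c$.

\begin{proposition}
There are a closed subscheme $\cY\subset\PP^5\times T$ and a finite morphism $\cY'\to\cY$, with $\cY$ and $\cY'$ flat over $T$, whose fibres $\nu_d:Y'_d\to Y_d$ have the following properties.

{\rm(i)} The sheaf $\nu_{d*}\OO_{Y'_d}$ is $\cR_d$, and $K_d$ is a resolution of it.

{\rm(ii)} The sequence $0\to\OO_{Y_d}\to\nu_{d*}\OO_{Y'_d}\to\cC\to0$ is exact.

{\rm(iii)} The fibre at $c$ is $\nu:Y'\to Y$.
\end{proposition}

\begin{proof}
Let $d\in T$. The first map of $K_d$ is injective, being generically injective. A local section of the kernel of the second map comes from the first term outside a set of codimension $\ge2$, hence everywhere by Hartogs' theorem. So $K_d$ resolves $\cR_d$.

The $K_d$ form a complex $K$ of vector bundles on $\PP^5\times T$. Let $\cR$ be the cokernel of its last map. Recall the local criterion for flatness [Ma, Theorem 22.5]: if a map of coherent sheaves has $T$-flat target and is injective on every fibre, then it is injective with $T$-flat cokernel. Apply this to the first map of $K$, and then to the map from its cokernel to the last term. It follows that $\cR$ is flat over $T$ and that $K$ resolves $\cR$.

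This resolution has length $2$ and $\Sigma\times T$ has codimension $4$, so $\cR$ has depth at least $2$ along $\Sigma\times T$. Hence
$$\cR=j_*j^*\cR,\qquad\text{where } j:U\times T\hookrightarrow\PP^5\times T .$$
But $j^*\cR$ is a quotient of $\OO_{U\times T}$. Therefore $\cR$ is a coherent sheaf of commutative algebras, whose unit comes from the summand $\OO$. Put $\cY'=\operatorname{Spec}\cR$, and let $\cY$ be its scheme-theoretic image in $\PP^5\times T$. Then (i) holds.

The quotient $\cR/\OO_{\cY}$ is presented by $M$, so it is the pullback of $\cC$. In the exact sequence
$$0\to\OO_{\cY}\to\cR\to\cC\boxtimes\OO_T\to0$$
the last two terms are flat over $T$. So the first is flat too, and the sequence remains exact on fibres. This is (ii).

Finally, $\cR_c=\nu_*\OO_{Y'}$ as modules with the same unit. The two multiplications agree on $U$. They agree everywhere, since $\nu_*\OO_{Y'}$ has no nonzero local section supported on $\Sigma$. Thus $Y'_c=Y'$, and (ii) gives $Y_c=Y$ as schemes.
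\end{proof}

\section{Conclusion}

\begin{theorem}
The reduced union $Y=X_E\cup X_F$ is a fibre of a flat family of subschemes of $\PP^5$, over an open subset of an affine space, whose general member is an irreducible non-normal Calabi-Yau $3$-fold of degree $12$, singular precisely along $6$ disjoint lines.
\end{theorem}

\begin{proof}
Take the family $\cY\to T$ of Proposition 4.2. By flatness every $Y_d$ has dimension $3$ and degree $12$. Let $d\in T$ be general.

We claim that $Y'_d$ is smooth. Over $U$ it coincides with $Z_d$, which is smooth by Lemma 4.1. The points of $\cY'$ over $\Sigma\times T$ at which the flat morphism $\cY'\to T$ is not smooth form a closed set, proper over $T$. This set misses the fibre at $c$, because $Y'$ is smooth over $\Sigma$. So it misses the general fibre as well, which proves the claim.

The bundles $\OO(-2)$, $\OO(-3)$ and $\OO(-4)$ have no cohomology on $\PP^5$, and $\OO(-6)$ has only $H^5$. The resolution $K_d$ therefore gives
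$$h^0(\OO_{Y'_d})=1,\qquad h^1(\OO_{Y'_d})=h^2(\OO_{Y'_d})=0 .$$
In particular $Y'_d$ is connected, hence an irreducible $3$-fold. By Lemma 4.1 its canonical bundle is trivial outside the curve $\nu_d^{-1}(\Sigma)$, so it is trivial. Thus $Y'_d$ is a smooth Calabi-Yau $3$-fold.

By Proposition 4.2(ii), $Y_d$ is reduced and irreducible, and the finite map $\nu_d$ is an isomorphism exactly outside the support $\Sigma$ of $\cC$. So $\nu_d$ is the normalization, and $Y_d$ is non-normal at every point of the $6$ disjoint lines of $\Sigma$ and smooth everywhere else.
\end{proof}

\begin{thebibliography}{FFR}

\bibitem[B1]{B1} B\"ohning, C., Canonical surfaces in $\PP^4$ and Gorenstein algebras in codimension 2. arXiv:math/0402369.

\bibitem[B2]{B2} B\"ohning, C., L. Szpiro's conjecture on Gorenstein algebras in codimension 2. arXiv:math/0402370.

\bibitem[B3]{B3} B\"ohning, C., Canonical surfaces in $\PP^4$ with $p_g=p_a=5$ and $K^2=11$. Rend. Lincei Mat. Appl. 18 (2007), 39--57.

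\bibitem[Ca]{Ca} Catanese, F., Homological algebra and algebraic surfaces. In: Algebraic Geometry, Santa Cruz 1995. Proc. Sympos. Pure Math. 62, Part 1 (1997), 3--56.

\bibitem[Ci]{Ci} Ciliberto, C., Canonical surfaces with $p_g=p_a=5$ and $K^2=10$. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 9 (1982), 287--336.

\bibitem[FFR]{FFR} Felten, S., Filip, M., Ruddat, H., Smoothing toroidal crossing spaces. arXiv:1908.11235.

\bibitem[HR]{HR} Hulek, K., Ranestad, K., Abelian surfaces with two plane cubic curve fibrations and Calabi-Yau threefolds. arXiv:math/9810120.

\bibitem[Ma]{Ma} Matsumura, H., Commutative Ring Theory. Cambridge University Press (1986).

\bibitem[Za]{Za} Zahariuc, A., Reducible Calabi-Yau threefolds with countably many rational curves. arXiv:1802.00108.

\end{thebibliography}
\end{document}
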